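\documentclass[aip,jcp,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{bm}
\begin{document}

\title{Effective diffusion coefficient for Marangoni convection of arbitrary strength in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fixed source of a volatile surfactant drives a Marangoni flow that spreads the surfactant much farther than diffusion would. The corresponding effective diffusion coefficient was previously derived in two dimensions under an uncontrolled approximation. We determine its long-wave value for a point source on a deep three-dimensional liquid in Stokes flow, with a proven error below 6\% at every P\'eclet number. For strong convection it grows as the $2/3$ power of the supply rate, with a prefactor between $0.052$ and $0.058$. We also derive an upper bound for steady axisymmetric flow at any Reynolds number and depth, which Stokes flow attains up to a logarithmic factor. The linear growth found in two dimensions therefore does not carry over to three.
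\end{abstract}

\maketitle

\section{Introduction}

A camphor grain on water is a standard example of a self-propelled object.\cite{Review} It releases molecules that lower the surface tension, spread, and eventually sublimate. Reaction-diffusion models account for much of its behavior,\cite{Nagayama} but the spreading measured in experiments corresponds to a diffusion coefficient about a million times the molecular one.\cite{Suematsu}

Kitahata and Yoshinaga\cite{KY} explained this enhancement by Marangoni convection. For a fixed source in two dimensions they obtained
\begin{equation}
D_{\rm eff}\simeq D(1+\alpha\Gamma_0),\qquad \alpha\simeq0.3066, \label{KY}
\end{equation}
where $D$ is the molecular diffusion coefficient and $\Gamma_0$ is a P\'eclet number proportional to the supply rate. Their closure has no error estimate, and they left strong convection and three dimensions as open problems.

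In this article we treat both problems together. The main result is Eq.~(\ref{main}), which confines the three-dimensional coefficient to an explicit interval of relative width 12\% for all parameter values. We then bound the effects of inertia and finite depth, and we test Eq.~(\ref{KY}) against an exact solution. No simulation is used.

The closest later work is as follows. Building on the nonlocal velocity law of Thess et al.,\cite{Thess} Bickel\cite{Bickel} solved the planar spreading of a single evaporating pulse. Crowdy\cite{Crowdy} reduced the planar problem to the complex Burgers equation. Bickel and Detcheverry\cite{BD} used this reduction to obtain an effective diffusion coefficient for a planar pulse, and they also discussed steady line sources. No such reduction is known in three dimensions. There, the available solution\cite{CV,BIK,BD,Escudier} describes a drop whose radius grows as the cube root of time, without supply, sublimation, or diffusion. Steady point sources have been studied in the boundary-layer regime without sublimation.\cite{Mandre} The exponent $2/3$ found below can be anticipated by dimensional analysis. Our contribution is its proof, the prefactor, the whole crossover from molecular diffusion, and the bound with inertia.

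\section{Model}

The liquid has density $\rho$ and viscosity $\eta$, and fills $-h<z<0$. Its surface $z=0$ is flat, and its bottom is a no-slip wall. The steady surface concentration $c(\bm x)$ obeys
\begin{equation}
\nabla\cdot(c\bm V)=D\nabla^2c-ac+f_0\delta(\bm x), \label{c}
\end{equation}
where $a$ is the sublimation rate, $f_0$ is the supply rate, and $\bm V$ is the surface value of the velocity $\bm v$. The flow satisfies the incompressible Navier-Stokes equations, with $v_z=0$ and $\eta\,\partial_z\bm v_\parallel=-\Gamma\nabla c$ at the surface. Here $\Gamma>0$ is the decrease in surface tension per unit concentration. This is the model of Ref.~\onlinecite{KY} with a second horizontal direction.

We define
\begin{equation}
u=\frac{ac}{f_0},\qquad \kappa=\frac{\Gamma f_0}{4\pi\eta a},\qquad \lambda=\sqrt{\frac Da}.
\end{equation}
Then $u$ is a probability density, and $\langle\cdot\rangle$ denotes the average over it. Let $\phi(\bm k)=\langle e^{-i\bm k\cdot\bm x}\rangle$. In Stokes flow each Fourier mode drives a planar flow, so the stream function in Appendix A of Ref.~\onlinecite{KY} gives
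\begin{gather}
\hat{\bm V}(\bm k)=-2\pi i\kappa\,\frac{\bm k}{k}\,M(kh)\,\phi(\bm k), \label{Vk}\\
M(q)=\frac{\sinh^2q-q^2}{\sinh q\cosh q-q}.
\end{gather}
For infinite depth $M=1$, and
\begin{equation}
\bm V(\bm x)=-\kappa\nabla\int\frac{u(\bm x')}{|\bm x-\bm x'|}\,{\rm d}^2x'. \label{V}
\end{equation}

Following Ref.~\onlinecite{KY}, we define $D_{\rm eff}(k)$ by
\begin{equation}
\phi(k)=\frac1{1+D_{\rm eff}(k)k^2/a}. \label{def}
\end{equation}
For an axisymmetric profile with $r=|\bm x|$, the long-wave value is
\begin{equation}
D_{\rm eff}\equiv D_{\rm eff}(0)=\frac{aX^2}{4},\qquad X^2=\langle r^2\rangle. \label{Deff}
\end{equation}
It is the diffusion coefficient that reproduces the true mean square radius when the flow is omitted.

\section{Effective Diffusion Coefficient}

\subsection{Stokes flow in a deep liquid}

For all positive parameters, Eqs.~(\ref{c}) and (\ref{V}) have exactly one nonnegative axisymmetric solution with $u$ and $u^4$ integrable (Appendices \ref{appA} and \ref{appC}). It depends on the single nondimensional number
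\begin{equation}
\Gamma_1=\frac{\Gamma f_0}{\eta D^{3/2}a^{1/2}}=\frac{4\pi\kappa}{\lambda D}.
\end{equation}
We multiply Eq.~(\ref{c}) by $r^2$, integrate, and symmetrize the advection term in $\bm x$ and $\bm x'$. This gives
\begin{equation}
aX^2=4D+\kappa\mathcal E[u],\quad
\mathcal E[u]=\iint\frac{u(\bm x)u(\bm x')}{|\bm x-\bm x'|}. \label{virial}
\end{equation}

This identity is not closed, since $\mathcal E$ depends on the unknown profile. A lower bound on $X$ follows by minimizing $\mathcal E$ at fixed $X$. No maximum exists, so an upper bound needs another idea. We label each circle by the amount of surfactant outside it, and find a weighted third moment whose advection term is bounded independently of the profile. The result for $y=D_{\rm eff}/D$ is (Appendix \ref{appB})
\begin{equation}
1+\frac{3\sqrt{10}}{800}\frac{\Gamma_1}{\sqrt y}\le y\le
\theta\left(1+\frac{1}{32\sqrt{2\pi}}\frac{\Gamma_1}{\sqrt y}\right), \label{bounds}
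\end{equation}
where, with ${\rm E}_1$ the exponential integral,
\begin{equation}
\theta=\frac32\left[\frac78e^{1/2}{\rm E}_1(1/2)-\frac14\right]^{1/2}\simeq1.1200. \label{theta}
\end{equation}

Let $y_*>1$ be the root of
\begin{equation}
(y_*-1)\sqrt{y_*}=\frac{3\sqrt{10}}{800}\,\Gamma_1. \label{cubic}
\end{equation}
The left inequality of Eq.~(\ref{bounds}) says that $y\ge y_*$. The two coefficients of $\Gamma_1$ have ratio $1.0513$, which is less than $\sqrt\theta\simeq1.0583$. The right inequality therefore implies $y/\theta\le y_*$. Hence, for every $\Gamma_1$,
\begin{equation}
\boxed{\,Dy_*\le D_{\rm eff}\le1.121\,Dy_*\,}. \label{main}
\end{equation}
In particular, the estimate $1.057\,Dy_*$ is always within 6\% of $D_{\rm eff}$.

The two limits can be described more precisely. For weak convection (Appendix \ref{appA}),
\begin{equation}
D_{\rm eff}=D\left[1+\Gamma_1/64+O(\Gamma_1^2)\right]. \label{weak}
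\end{equation}
For strong convection, we compare two systems that differ only in their molecular coefficients $D_1$ and $D_2$. Appendix \ref{appC} shows that
\begin{equation}
\left|\sqrt{D_{{\rm eff},1}}-\sqrt{D_{{\rm eff},2}}\right|\le\left|\sqrt{D_1}-\sqrt{D_2}\right|. \label{lip}
\end{equation}
Thus $D_{\rm eff}$ has a limit $D_\infty$ as $D\to0$, and $|\sqrt{D_{\rm eff}}-\sqrt{D_\infty}|\le\sqrt D$. Dimensional analysis fixes the form of this limit, and Eq.~(\ref{bounds}) bounds its prefactor:
\begin{equation}
D_\infty=\beta\left(\frac{\Gamma f_0}{\eta}\right)^{2/3}a^{-1/3},\quad 0.052\le\beta\le0.058. \label{strong}
\end{equation}

\subsection{Inertia and finite depth}

We now keep the full Navier-Stokes equations and allow any depth $h\le\infty$. The supply is distributed uniformly over a disk of radius $b$, and we continue to write $D_{\rm eff}=aX^2/4$. We consider any regular, steady, axisymmetric solution with $u>0$. We assume that it decays fast enough for the second moment, entropy, and dissipation to be finite, with no boundary terms at infinity in their balances. Then (Appendix \ref{appD})
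\begin{equation}
D_{\rm eff}\le\frac{ab^2}{4}+\sqrt{\mathcal L\left[4DD_{\rm eff}+\kappa a\min(4X,h)\right]}, \label{NSbound}
\end{equation}
where $\mathcal L=1+\ln(X^2/b^2)$. The density of the liquid does not appear, so the bound holds at every Reynolds number. When the terms $ab^2/4$ and $4DD_{\rm eff}$ are negligible, it reads
\begin{equation}
D_{\rm eff}\le\min\left\{(8\mathcal L\kappa)^{2/3}a^{1/3},\ (\mathcal L\kappa ah)^{1/2}\right\}.
\end{equation}

For Stokes flow at any depth, we also have (Appendix \ref{appE})
\begin{equation}
D_{\rm eff}^2\ge\frac{\kappa a}{24}\,\frac{hX}{h+X}. \label{lowerh}
\end{equation}
The two bounds agree up to a constant and a power of $\mathcal L$. In Stokes flow, the exponent of the supply rate therefore changes from $2/3$ to $1/2$ when $X$ exceeds the depth. Inertia cannot raise either exponent.

\section{Comparison with the experimental results}

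We take the values adopted in Ref.~\onlinecite{KY}: $\Gamma=2.5\times10^3$~J\,mol$^{-1}$, $f_0=10^{-11}$~mol\,s$^{-1}$, $a=10^{-2}$~s$^{-1}$, $\eta=10^{-3}$~Pa\,s, and $D=10^{-9}$~m$^2$\,s$^{-1}$. They give $\Gamma_1\simeq8\times10^9$, and Eq.~(\ref{main}) yields
\begin{equation}
D_{\rm eff}\simeq(2.1\mbox{--}2.3)\times10^{-4}~{\rm m^2\,s^{-1}},\qquad X\simeq0.3~{\rm m}.
\end{equation}
The reported apparent coefficient\cite{Suematsu} is $4\times10^{-3}$~m$^2$\,s$^{-1}$. Convection thus provides five of the six orders of magnitude, and a factor of about 20 remains.

A laboratory layer is neither deep nor free of inertia, so Eq.~(\ref{NSbound}) is the more relevant test. For the illustrative values $b=1$~mm and $h=1$~cm, it gives $D_{\rm eff}<5.2\times10^{-4}$~m$^2$\,s$^{-1}$. Reaching the reported value would require $h>0.5$~m. With these inputs, inertia cannot close the gap in a steady axisymmetric state of a centimeter-deep layer. This does not refute the mechanism, because the inputs are order-of-magnitude estimates and the experiment did not measure a steady second moment.

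\section{Nondimensional numbers}

The cloud has size $X$ and is renewed in a time $1/a$, so its typical spreading velocity is $aX$. The corresponding P\'eclet and Reynolds numbers are
\begin{equation}
{\rm Pe}=\frac{aX^2}{D}=4y,\qquad {\rm Re}=\frac{\rho aX^2}{\eta}=\frac{4y}{\rm Sc},
\end{equation}
where ${\rm Sc}=\eta/(\rho D)\sim10^3$ in water. Both grow as $\Gamma_1^{2/3}$. Strong convection without inertia therefore occurs in the range $10^2\ll\Gamma_1\ll3\times10^5$, where Eq.~(\ref{strong}) can be tested if $h\gg X$. The values in the previous section give ${\rm Re}\sim10^3$.

The number in Eq.~(\ref{KY}) is $\Gamma_0=4\kappa/D$. It is nondimensional only when $f_0$ is a supply per unit length. Inserting the total supply of a grain in SI units amounts to distributing that supply along a line one meter long. The number $\Gamma_1$ involves no such length.

\section{Comparison with the two-dimensional theory}

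For a line source on a deep liquid, the closure behind Eq.~(\ref{KY}) can be removed. Set $q=k\sqrt{\kappa/a}\ge0$ and $\epsilon=4/\Gamma_0$. The steady profile satisfies (Appendix \ref{appF})
\begin{equation}
(1+\epsilon q^2)\phi(q)+q\int_0^q\phi(q')\phi(q-q')\,{\rm d}q'=1. \label{volterra}
\end{equation}
This is the Fourier form of the complex Burgers equation\cite{Crowdy,BD} with a source. We use it to check Eq.~(\ref{KY}) and claim no priority for it. Its solution is
\begin{gather}
\phi=\sum_{n\ge0}(-1)^n\psi_n,\qquad \psi_0=\frac1{1+\epsilon q^2},\nonumber\\
\psi_n=\frac{q}{1+\epsilon q^2}\sum_{i+j=n-1}\psi_i*\psi_j, \label{series}
\end{gather}
where $*$ is the convolution in Eq.~(\ref{volterra}). The series converges for all $q$ and all $\Gamma_0$.

The limit $q\to0$ shows that the long-wave value $D(1+\Gamma_0/4)$ of Ref.~\onlinecite{KY} is exact at every $\Gamma_0$. For strong convection,
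\begin{equation}
|\phi-\Phi|\le2\epsilon q^2e^{2q^2},\quad
\Phi(q)=\sum_{n\ge0}\frac{(-1)^n\mu_nq^{2n}}{(2n)!}, \label{Phi}
\end{equation}
where $\mu_0=1$ and $\mu_n=2n\sum_{i+j=n-1}\mu_i\mu_j$. Hence $D_{\rm eff}(k)/\kappa$ tends to $(1/\Phi-1)/q^2$ wherever $\Phi\ne0$.

Summing the series gives $1.2800$, $1.2814$, and $1.2807$ for this ratio at $q^2=1.4$, $1.5$, and $1.6$. There is thus a peak near $q=1.23$, corresponding to $\alpha\simeq0.320$. The closure places it at $q\simeq1.36$ with $\alpha\simeq0.307$. The approximation in Eq.~(\ref{KY}) costs only about 4\% in this limit, whereas the restriction to two dimensions changes the exponent.

\section{Summary}

For a point source on a deep liquid in Stokes flow, the root of Eq.~(\ref{cubic}) determines the long-wave effective diffusion coefficient to within 6\% at every P\'eclet number. For strong convection, the coefficient is proportional to the $2/3$ power of the supply rate. In a shallow layer the exponent is $1/2$, up to a logarithm. Steady axisymmetric flows with inertia obey the same upper bounds.

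We have bracketed $\beta$ but have not found its exact value. With inertia, we have only an upper bound and have not proved that a steady state exists. Stability, flows without axial symmetry, and moving particles remain to be studied.

\appendix

\section{Existence of the steady state and derivation of Eq.~(\ref{weak})}
\label{appA}

Let $\mathcal G$ be the Green function of $a-D\nabla^2$. The profile without flow is $u_0=a\mathcal G=K_0(r/\lambda)/(2\pi\lambda^2)$. We seek $u=u_0+\xi$ with
\begin{equation}
\xi=-\sigma\nabla\cdot\mathcal G*\left(u_+\bm V[u_+]\right),\qquad0\le\sigma\le1, \label{fixed}
\end{equation}
where $u_+=\max(u,0)$ and $*$ here is convolution on the surface. The map $u\mapsto\bm V$ is a multiple of the Riesz transform, which is bounded on $L^p$ for $1<p<\infty$. The right side of Eq.~(\ref{fixed}) therefore maps radial $L^4$ functions continuously to radial $H^1$ functions, and bounded sets to bounded sets. Radial $H^1(\mathbb R^2)$ embeds compactly in $L^4$.\cite{Strauss} By the Leray-Schauder theorem,\cite{GT} a solution with $\sigma=1$ exists if all solutions are bounded in $L^4$ uniformly in $\sigma$.

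For any solution, $\xi\in H^1$ implies $u_+\bm V\in L^p$ for $1\le p<\infty$. Hence $\xi\in W^{1,p}$ for $1<p<\infty$, and $\xi$ is bounded and integrable with $\int\xi=0$. In particular, $u\to+\infty$ at the origin. Testing the equation with $\min(u,0)$ removes the source and advection terms, and gives $u\ge0$.

Next we test with the truncation\cite{BG} $u_K=\min(u,K)$. The advection term is $\pi\sigma\kappa\int u_K^2(-\nabla^2)^{1/2}u$. It is a nonnegative multiple of
\[
\iint\frac{[u_K^2(\bm x)-u_K^2(\bm x')][u(\bm x)-u(\bm x')]}{|\bm x-\bm x'|^3}\ge0.
\]
Thus $D\|\nabla u_K\|_2^2\le aK$. The Gagliardo-Nirenberg inequality $\|u_K\|_9^9\le C\|\nabla u_K\|_2^8\|u_K\|_1$ then bounds the area of $\{u>K\}$ by $C\lambda^{-8}K^{-5}$. This area is also at most $1/K$. These two estimates bound $\|u\|_4$ independently of $\sigma$ and $\kappa$, which proves existence.

Every steady state in our class solves Eq.~(\ref{fixed}) with $\sigma=1$. By elliptic regularity and the strong maximum principle, it is smooth and positive for $r>0$. The radial velocity $V$ tends to zero at infinity, because $\bm V[u_0]$ does and $\bm V[\xi]\in W^{1,4}$.

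Let $m(r)=\int_r^\infty2\pi s\,u(s)\,{\rm d}s$ be the fraction of surfactant outside radius $r$. Integrating Eq.~(\ref{c}) gives
\begin{equation}
2\pi r(uV-Du')=am. \label{flux}
\end{equation}
The function $g=-m'/m>0$ therefore obeys
\[
g'=g^2+(1/r+V/D)g-\lambda^{-2}.
\]
It must tend to $1/\lambda$, since otherwise it would blow up or become negative. In summary,
\begin{equation}
u\sim\frac{\ln(1/r)}{2\pi\lambda^2}\ \ (r\to0),\qquad
\frac{m'}{m}\to-\frac1\lambda\ \ (r\to\infty). \label{ends}
\end{equation}

Finally, Eq.~(\ref{fixed}) gives $\|\xi\|_{4/3}\le C\kappa\|u\|_{8/3}^2=O(\kappa)$. By the Hardy-Littlewood-Sobolev inequality, $\mathcal E$ is a bounded quadratic form on $L^{4/3}$. Since $\mathcal E[u]=\int_0^\infty\phi^2\,{\rm d}k$, we obtain $\mathcal E[u]=\pi/(4\lambda)+O(\kappa)$. Equation~(\ref{virial}) then gives Eq.~(\ref{weak}).

\section{Derivation of Eq.~(\ref{bounds})}
\label{appB}

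\subsection{Lower bound}

We compare $u$ with the known self-similar profile\cite{CV,BIK,BD}
\[
u_R=\frac{3}{2\pi R^2}\left(1-\frac{r^2}{R^2}\right)_+^{1/2}.
\]
Its potential $\Pi=u_R*|\bm x|^{-1}$ equals $(3\pi/8R)(2-r^2/R^2)$ for $r\le R$, so $\mathcal E[u_R]=3\pi/(5R)$. For $r>R$,
\[
-\Pi'=\frac{3}{2R^2}\left[\frac rR\arcsin\frac Rr-\sqrt{1-\frac{R^2}{r^2}}\right]\le\frac{3\pi r}{4R^3}.
\]
Hence $\Pi$ lies above the same parabola there. The form $\mathcal E$ is positive definite, so $\mathcal E[u]\ge2\langle\Pi\rangle-\mathcal E[u_R]$. Choosing $R^2=5X^2/2$ gives
\begin{equation}
\mathcal E[u]\ge\frac{3\pi}{5}\sqrt{\frac25}\,\frac1X.
\end{equation}
Together with Eq.~(\ref{virial}) and $X=2\lambda\sqrt y$, this is the left inequality of Eq.~(\ref{bounds}).

\subsection{Mass coordinate}

We set $\tau=-\ln m$ and regard $r$ as an increasing function of $\tau\in(0,\infty)$. A dot denotes ${\rm d}/{\rm d}\tau$, and averages become $\langle f\rangle=\int_0^\infty fe^{-\tau}{\rm d}\tau$. Thus $\langle\dot f\rangle=\langle f\rangle$ whenever $f(0)=0$. Equation~(\ref{flux}) takes the form
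\begin{equation}
a\dot r=V-Du'/u. \label{lagr}
\end{equation}

The average of $1/|\bm x-\bm x'|$ over two circles of radii $r>s$ is
\begin{equation}
W(r,s)=\frac{w(s/r)}{r},\qquad w(\zeta)=\sum_{n\ge0}\binom{2n}{n}^2\left(\frac\zeta4\right)^{2n}.
\end{equation}
We multiply Eq.~(\ref{lagr}) by a function $\chi$ and average. Integrating the diffusion term by parts and symmetrizing the advection term gives
\begin{gather}
a\langle\dot r\chi\rangle=\langle V\chi\rangle+D\left\langle\frac\chi r+\frac{\dot\chi}{\dot r}\right\rangle, \label{test}\\
\langle V\chi\rangle=-\kappa\iint_{\tau>\tau'}\left[\chi(\tau)W_r+\chi(\tau')W_s\right]e^{-\tau-\tau'}. \label{sym}
\end{gather}
The partial derivatives of $W$ are evaluated at $(r(\tau),r(\tau'))$.

These formulas hold if $\chi$ vanishes at $r=0$ and $|{\rm d}\chi/{\rm d}r|$ is bounded by a polynomial in $r$. In that case the symmetrized kernel in the original variables is at most a polynomial times $1/|\bm x-\bm x'|$, and the boundary terms vanish. Equation~(\ref{ends}) gives $\dot r\sim r/(2\tau)$ as $\tau\to0$ and $\dot r\to\lambda$ as $\tau\to\infty$. From this one checks that both choices of $\chi$ used below are admissible.

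\subsection{Upper bound}

The key estimate is that, for all $r>s>0$ and $\tilde r>\tilde s>0$,
\begin{equation}
-\frac{r^2}{\tilde r}W_r(r,s)-\frac{s^2}{\tilde s}W_s(r,s)\le W(\tilde r,\tilde s). \label{key}
\end{equation}
To prove it, put $\zeta=s/r$ and $\tilde\zeta=\tilde s/\tilde r$. The left side multiplied by $\tilde r$ is
\[
w(\zeta)+\zeta w'(\zeta)-\zeta^2w'(\zeta)/\tilde\zeta.
\]
Its derivative in $\zeta$ is $(2w'+\zeta w'')(1-\zeta/\tilde\zeta)$. The first factor is positive because the series for $w$ has positive coefficients. The maximum is therefore at $\zeta=\tilde\zeta$, where the value is $w(\tilde\zeta)$. This proves Eq.~(\ref{key}). Related tangent inequalities for radial kernels have been used for aggregation-diffusion equations.\cite{CCH}

We choose $\chi=r^2/\sqrt\tau$, and apply Eq.~(\ref{key}) with $\tilde r=\sqrt\tau$ and $\tilde s=\sqrt{\tau'}$. The function $\sqrt\tau$ describes the Gaussian profile $e^{-r^2}/\pi$, for which $\mathcal E=\sqrt{\pi/2}$. For any radial profile, $\mathcal E=2\iint_{\tau>\tau'}We^{-\tau-\tau'}$. Equation~(\ref{sym}) therefore gives
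\begin{equation}
\langle V\chi\rangle\le\frac\kappa2\sqrt{\frac\pi2}. \label{b1}
\end{equation}

For the diffusion term, the arithmetic-geometric mean inequality gives
\[
\frac\chi r+\frac{\dot\chi}{\dot r}=\frac{3r}{\sqrt\tau}-\frac{r^2}{2\tau^{3/2}\dot r}
\le\frac r{\sqrt\tau}+2\sqrt\tau\,\dot r=\frac{\rm d}{{\rm d}\tau}(2\sqrt\tau\,r).
\]
Since $\langle\tau\rangle=1$, the Cauchy-Schwarz inequality yields
\begin{equation}
\left\langle\frac\chi r+\frac{\dot\chi}{\dot r}\right\rangle\le2\langle\sqrt\tau\,r\rangle\le2X. \label{b2}
\end{equation}

On the left side of Eq.~(\ref{test}), integration by parts and H\"older's inequality give
\begin{equation}
\langle\dot r\chi\rangle=\frac13\langle r^3\omega\rangle\ge\frac{X^3}{3\langle\omega^{-2}\rangle^{1/2}},\quad
\omega=\frac{\tau+1/2}{\tau^{3/2}}. \label{b3}
\end{equation}
To evaluate the constant, we write
\[
\omega^{-2}=\tau-1+\frac{3}{4(\tau+1/2)}-\frac1{8(\tau+1/2)^2}.
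\]
We have $\langle(\tau+1/2)^{-1}\rangle=A$ and $\langle(\tau+1/2)^{-2}\rangle=2-A$, where $A=e^{1/2}{\rm E}_1(1/2)\simeq0.92291$. Hence $\langle\omega^{-2}\rangle=7A/8-1/4=(2\theta/3)^2$.

Inserting Eqs.~(\ref{b1})--(\ref{b3}) into Eq.~(\ref{test}), we find
\begin{equation}
aX^2\le\theta\left(4D+\sqrt{\frac\pi2}\,\frac\kappa X\right).
\end{equation}
This is the right inequality of Eq.~(\ref{bounds}).

\section{Derivation of Eq.~(\ref{lip})}
\label{appC}

We use convexity at fixed mass coordinate, an idea due to McCann\cite{McCann} that has been applied to Riesz energies on the line.\cite{CHSV} Gauss's formula for the arithmetic-geometric mean states that
\[
1/W(r,s)={\rm AGM}(r+s,r-s).
\]
The arithmetic and geometric means are concave and nondecreasing in both arguments. So are their iterates and the limit of these. Thus $1/W$ is positive and concave, and $W$ is convex on the sector $r>s>0$.

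Let $r_1(\tau)$ and $r_2(\tau)$ be steady states with coefficients $D_1$ and $D_2$. We apply Eq.~(\ref{test}) to each with $\chi=r_1-r_2$ and subtract. The left side is $a\langle\dot\chi\chi\rangle=a\langle\chi^2\rangle/2$. By Eq.~(\ref{sym}) and the convexity of $W$, the advection terms contribute $\langle(V_1-V_2)\chi\rangle\le0$.

The diffusion terms contribute the averages of two expressions of the form
\[
D_1(1-p)+D_2(1-1/p)\le(\sqrt{D_1}-\sqrt{D_2})^2,
\]
one with $p=r_2/r_1$ and one with $p=\dot r_2/\dot r_1$. Therefore
\begin{equation}
a\langle(r_1-r_2)^2\rangle\le4(\sqrt{D_1}-\sqrt{D_2})^2.
\end{equation}
Setting $D_1=D_2$ proves uniqueness. The triangle inequality $|X_1-X_2|\le\langle(r_1-r_2)^2\rangle^{1/2}$ gives Eq.~(\ref{lip}).

\section{Derivation of Eq.~(\ref{NSbound})}
\label{appD}

Let $S$ equal $1/(\pi b^2)$ on the disk and zero elsewhere, so that
\begin{equation}
\nabla\cdot(u\bm V-D\nabla u)=a(S-u). \label{disk}
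\end{equation}
Define $P=-\int\bm V\cdot\nabla u$ and $Q=D\int|\nabla u|^2/u$. We multiply the Navier-Stokes equation by $\bm v$ and integrate over the liquid. The inertial and pressure terms drop out, leaving
\begin{equation}
\int|\nabla\bm v|^2=4\pi\kappa P. \label{energy}
\end{equation}

Multiplying Eq.~(\ref{disk}) by $\ln u$ gives $P+Q=a\int(S-u)\ln u$. Jensen's inequality gives $\int S\ln u\le\ln\int Su\le-\ln(\pi b^2)$. A Gaussian maximizes the entropy at fixed $X$, so $-\int u\ln u\le\ln(\pi eX^2)$. Hence
\begin{equation}
P+Q\le a\mathcal L. \label{entropy}
\end{equation}

Let $U=V-Du'/u$ be the total radial velocity of the surfactant. Equation~(\ref{disk}) implies
\[
2\pi ruU\le am,\qquad \langle rU\rangle=\frac a2\left(X^2-\frac{b^2}{2}\right).
\]
Let $B$ be the region where $U>ar/4$. Its complement contributes at most $aX^2/4$ to $\langle rU\rangle$, so
\begin{equation}
\frac a4(X^2-b^2)\le\int_BruU\le\int_Bru|V|+X\sqrt{DQ}. \label{split}
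\end{equation}
On $B$ we have $u\le2m/(\pi r^2)$. Since $\langle m\rangle=1/2$, this and H\"older's inequality give
\begin{gather*}
\int_B(ru)^2\le\frac1\pi,\\
\int_B(ru)^{4/3}\le\left(\int_B(ru)^2\right)^{1/3}\langle r\rangle^{2/3}\le\frac{X^{2/3}}{\pi^{1/3}}.
\end{gather*}

We bound $V$ in two ways. First, the trace inequality on a half-space\cite{Escobar} states that $\sqrt\pi\,\|f|_{z=0}\|_4^2\le\int|\nabla f|^2$ for functions vanishing at infinity. We apply it to $|\bm v|$, extended by zero below the bottom. With Eq.~(\ref{energy}), this gives $\|V\|_4^2\le4\sqrt\pi\kappa P$.

Second, for finite $h$, incompressibility and axial symmetry give $\int_{-h}^0v_r\,{\rm d}z=0$. Hence $2V=\int_{-h}^0(2+3z/h)\,\partial_zv_r\,{\rm d}z$. The Cauchy-Schwarz inequality then gives $4V^2\le h\int(\partial_zv_r)^2{\rm d}z$, so $\|V\|_2^2\le\pi\kappa hP$.

Applying H\"older's inequality with each of these bounds yields
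\[
\int_Bru|V|\le\sqrt{\kappa P\min(4X,h)}.
\]
We insert this into Eq.~(\ref{split}) and use the Cauchy-Schwarz inequality with Eq.~(\ref{entropy}):
\[
\frac a4(X^2-b^2)\le\sqrt{a\mathcal L\left[\kappa\min(4X,h)+DX^2\right]}.
\]
This is Eq.~(\ref{NSbound}).

\section{Derivation of Eq.~(\ref{lowerh})}
\label{appE}

Equation~(\ref{Vk}) says that $\bm V=-\kappa\nabla\mathcal K*u$ with $\hat{\mathcal K}=2\pi M(kh)/k$. The Fourier transform of $-\bm x\cdot\nabla\mathcal K$ is $(2\pi/k)\,\partial_k[kM(kh)]$. The second moment of Eq.~(\ref{disk}) therefore gives
\begin{equation}
aX^2=\frac{ab^2}{2}+4D+\kappa\int_0^\infty\partial_k[kM(kh)]\,\phi^2\,{\rm d}k. \label{virialh}
\end{equation}
The weight is positive, because
\[
M'(q)=2\left(\frac{q\cosh q-\sinh q}{\sinh q\cosh q-q}\right)^2.
\]
Taylor's theorem bounds the numerator and denominator in
\[
\frac1M-1=\frac{(1-e^{-2q})/2-q+q^2}{\sinh^2q-q^2}\le\frac{2q^3/3}{q^4/3}=\frac2q.
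\]
Hence $M(kh)\ge khX/[2(h+X)]$ for $k\le2/X$.

In the same range, $\phi=\langle J_0(kr)\rangle\ge1-k^2X^2/4\ge0$. We keep only this range in Eq.~(\ref{virialh}), insert the bound on $\phi$, and integrate by parts. The integral is then at least
\[
\int_0^{2/X}k^2X^2M(kh)\left(1-\frac{k^2X^2}{4}\right){\rm d}k\ge\frac{2h}{3X(h+X)}.
\]
Multiplying Eq.~(\ref{virialh}) by $aX^2/16$ gives Eq.~(\ref{lowerh}).

\section{Derivation of Eqs.~(\ref{volterra})--(\ref{Phi})}
\label{appF}

Consider any integrable, bounded steady profile for a line source. By Eq.~(\ref{Vk}) with $M=1$, the Fourier transform of $(uV)'$ is
\[
\kappa k\int_{-\infty}^\infty{\rm sgn}(k')\,\phi(k')\phi(k-k')\,{\rm d}k'.
\]
For $k>0$, symmetrizing under $k'\to k-k'$ cancels the contributions outside $0<k'<k$. This gives Eq.~(\ref{volterra}). It is a Volterra equation, so Gronwall's inequality shows that it has at most one continuous solution.

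At $\epsilon=0$, the recursion in Eq.~(\ref{series}) gives $\psi_n^0=\mu_nq^{2n}/(2n)!$. The Catalan numbers $C_n=(2n)!/[n!(n+1)!]$ obey $C_n=\sum_{i+j=n-1}C_iC_j$. Since $i!\,j!\le(n-1)!$, induction gives $\mu_n\le2^nn!\,C_n$. A second induction gives
\[
\frac{\psi_n^0}{(1+\epsilon q^2)^{2n+1}}\le\psi_n\le\psi_n^0\le\frac{(2q^2)^n}{(n+1)!}.
\]
The series therefore converges absolutely and uniformly on bounded intervals, and it solves Eq.~(\ref{volterra}). Summing $0\le\psi_n^0-\psi_n\le(2n+1)\epsilon q^2\psi_n^0$ over $n$ proves Eq.~(\ref{Phi}).

\end{document}
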